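\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\A{\mathcal{A}}
\def\Orb{\mathcal{O}}

\begin{document}

\title[The limit law of pressure for random SFTs]{The limit law of pressure and escape rates for random subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irreducible shift of finite type, and let $Y_n$ be the random subshift obtained by keeping each word of length $n$ independently with probability $\alpha$. For every $\alpha\in(0,1)$ and every continuous potential $f$, we find the limiting distribution of the pressure of $f$ on $Y_n$. The limit is the larger of a deterministic term, which undergoes a freezing transition, and the supremum of the averages of $f$ over a random set of periodic orbits. It is constant exactly when $\alpha\ge\gamma_0$, where $\gamma_0$ is the threshold above which McGoff proved convergence to $P_X(f)+\log\alpha$ for H\"older potentials. Above $\gamma_0$ we improve his exponential bound to a doubly exponential one, which also holds on full $\Z^d$-shifts. For $d\ge2$, we show that the limit law holds for all single-site potentials and fails for a nearest-neighbor potential. We also obtain the limit law of the escape rate of a Gibbs measure through a random hole.
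\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a subshift of finite type (SFT), let $B_n(X)$ be its set of words of length $n$, and fix $\alpha\in(0,1)$. Declare each element of $B_n(X)$ \emph{allowed} with probability $\alpha$, independently, and let $\mathcal F_n$ be the set of remaining words. The random SFT $Y_n$ consists of the points of $X$ that avoid $\mathcal F_n$. The same definition applies over $\Z^d$, with patterns on $[0,n)^d$ in place of words.

McGoff \cite{M12} introduced this model and found the limits of the probability of emptiness and of the entropy. McGoff and Pavlov \cite{MP} extended these results to full $\Z^d$-shifts; see \cite{Bro,MP2} for further structural results. Pressure was studied in \cite{M18}. For a non-trivial mixing SFT $X$ over $\Z$ and a H\"older potential $f$, Theorem 1.1 of that paper gives a constant $\gamma_0<1$ such that, for $\alpha>\gamma_0$, $\epsilon>0$, some $\rho>0$ and all large $n$,
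\begin{equation}\label{Eqn:Old}
\PP\bigl(|P_{Y_n}(f)-P_X(f)-\log\alpha|\ge\epsilon\bigr)<e^{-\rho n}.
\end{equation}
The optimality of $\gamma_0$ is left open there, and we know of no result on the pressure of a general potential below $\gamma_0$. Here we treat the whole range of $\alpha$, without assuming mixing or H\"older continuity.

\subsection{Pressure of random SFTs}

Let $\mathcal M(X)$ be the set of invariant probability measures on $X$. We use the conventions $\sup\varnothing=P_\varnothing(f)=-\infty$. For continuous $f$, put
\[
\beta(f)=\max_{\nu\in\mathcal M(X)}\int f\,d\nu,\qquad \gamma_0=e^{\beta(f)-P_X(f)}.
\]
For H\"older $f$, the Gibbs property and (\ref{Eqn:Limits}) below show that this is the constant $\gamma_0$ of \cite{M18}. Next, define
\[
\Phi(f)=\sup\Bigl\{h(\nu)+\int f\,d\nu+\log\alpha\;:\;\nu\in\mathcal M(X),\ h(\nu)\ge-\log\alpha\Bigr\}.
\]
Let $\Gamma$ be the random set containing each finite orbit $\Orb\subset X$ independently with probability $\alpha^{|\Orb|}$. Write $f(\Orb)$ for the average of $f$ over $\Orb$, and set
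\[
\Pi(f)=\max\Bigl\{\Phi(f),\ \sup_{\Orb\in\Gamma}f(\Orb)\Bigr\}.
\]

\begin{theorem}\label{Thm:Law}
Let $X$ be an irreducible SFT over $\Z$ and let $\alpha\in(0,1)$. The sets $\mathcal F_n$ and $\Gamma$ can be realized on one probability space so that, almost surely,
\[
\lim_n P_{Y_n}(f)=\Pi(f)\quad\text{for every continuous } f:X\to\R.
\]
In particular, $P_{Y_n}(f)$ converges in distribution to $\Pi(f)$, which satisfies $\Pi(f)\ge\Phi(f)$ and
\begin{equation}\label{Eqn:Law}
\PP\bigl(\Pi(f)\le\lambda\bigr)=\prod_{\Orb:\,f(\Orb)>\lambda}\bigl(1-\alpha^{|\Orb|}\bigr)\qquad\text{for }\lambda\ge\Phi(f).
\end{equation}
The limit is almost surely constant if and only if $\alpha\ge\gamma_0$, and then it equals $P_X(f)+\log\alpha$.
\end{theorem}

\begin{remark}
For a reducible SFT, the pressure of $Y_n$ is the maximum of the pressures of its intersections with the irreducible components of $X$. The convergence therefore holds for every SFT over $\Z$, with $\Phi(f)$ replaced by its maximum over the components.
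\end{remark}

\begin{remark}\label{Rmk:Phases}
Suppose that $X$ is mixing and $f$ is H\"older, and let $\mu_t$ be the Gibbs measure of $tf$. Put $\alpha_c=e^{-h(X)}$ and $\alpha_f=e^{-h(\mu_1)}$, so that $\alpha_c\le\alpha_f\le\gamma_0$. The definition of $\Phi$ and Lemma \ref{Lemma:Dual} give
\[
\Phi(f)=\begin{cases}
P_X(f)+\log\alpha,&\alpha\ge\alpha_f,\\
\int f\,d\mu_t,\ \text{ where } t\in[0,1) \text{ solves } h(\mu_t)=-\log\alpha,&\alpha_c\le\alpha<\alpha_f,\\
-\infty,&\alpha<\alpha_c.
\end{cases}
\]
If $\mu_1$ is the Bernoulli measure $(p,1-p)$ with $p>1/2$, the three thresholds are $1/2<p^p(1-p)^{1-p}<p$. The transition at $\alpha_f$ has the same form as the freezing of directed polymers on trees \cite{DS}. A competition between short and long cycles similar to the one in $\Pi(f)$ was found by Mathieu and Wilson \cite{MW} for the minimum mean-weight cycle in the complete graph.
\end{remark}

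Our second result sharpens (\ref{Eqn:Old}) in its own range and extends it to all dimensions.

\begin{theorem}\label{Thm:Rate}
Let $X$ be an irreducible SFT over $\Z$ (so $d=1$) or a full shift over $\Z^d$, and let $f:X\to\R$ be continuous.
\begin{enumerate}
\item If $\alpha>\gamma_0$, then for each $\epsilon>0$ there is $\rho>0$ such that for all large $n$,
\[
\PP\bigl(|P_{Y_n}(f)-P_X(f)-\log\alpha|\ge\epsilon\bigr)\le\exp\bigl(-e^{\rho n^d}\bigr).
\]
\item If $\alpha<\gamma_0$, then $P_{Y_n}(f)$ does not converge in probability to $P_X(f)+\log\alpha$.
\end{enumerate}
\end{theorem}

Only the value of $\rho$ can be improved, since $Y_n$ is empty with probability at least $(1-\alpha)^{|B_n(X)|}$. For $f=0$ and $\alpha>\gamma_0$, part (1) improves the bounds $e^{-\rho n^d}$ of \cite{M12,MP}.

\subsection{Higher dimensions}

The limits of emptiness and entropy have the same form in every dimension \cite{MP}, so one might expect Theorem \ref{Thm:Law} to extend to $\Z^d$. This turns out to depend on the potential. Call $f$ \emph{single-site} if $f(x)$ depends only on $x_0$.

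\begin{theorem}\label{Thm:Zd}
Let $d\ge2$.
\begin{enumerate}
\item For every full shift over $\Z^d$ and every $\alpha\in(0,1)$, there is a coupling under which, almost surely, $P_{Y_n}(f)\to\Pi(f)$ for all single-site $f$.
\item There are a full shift over $\Z^d$, a parameter $\alpha$, and a potential $f$ depending only on $(x_0,x_{e_1})$ such that $P_{Y_n}(f)$ does not converge in distribution to $\Pi(f)$.
\end{enumerate}
\end{theorem}

We do not determine the limit for general potentials when $d\ge2$ and $\alpha\le\gamma_0$.

\subsection{Escape rate through random holes}

For $d=1$, let $H_n$ be the union of the cylinder sets of the words in $\mathcal F_n$. The escape rate of a measure $\mu$ through $H_n$ is $-\varrho(\mu:H_n)$, where
\[
\varrho(\mu:H_n)=\lim_m\frac1m\log\mu\{x:\sigma^jx\notin H_n\text{ for }0\le j<m\}.
\]

\begin{corollary}\label{Cor:Escape}
Let $X$ be a non-trivial mixing SFT, and let $\mu$ be the Gibbs measure of a H\"older potential $f$. For every $\alpha\in(0,1)$, the escape rate of $\mu$ through $H_n$ converges in distribution to $P_X(f)-\Pi(f)$. It converges in probability to $-\log\alpha$ if and only if $\alpha\ge\gamma_0$. For $\alpha>\gamma_0$, a deviation of fixed size has probability at most $\exp(-e^{\rho n})$ for some $\rho>0$ and all large $n$.
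\end{corollary}

\subsection{Outline of the paper}

Section \ref{Sect:Background} contains notation and preliminary lemmas. In Section \ref{Sect:Main} we deduce Theorems \ref{Thm:Law}, \ref{Thm:Rate} and \ref{Thm:Zd}(1) from three propositions, which are proved in Sections \ref{Sect:Moments} and \ref{Sect:Orbits}. Section \ref{Sect:Example} proves Theorem \ref{Thm:Zd}(2), and Section \ref{Sect:Escape} proves Corollary \ref{Cor:Escape}.

\section{Background and notation}\label{Sect:Background}

From now on, $X$ is an irreducible SFT over $\Z$ or the full shift $\A^{\Z^d}$, the potential $f$ is continuous, and
\[
a=-\log\alpha>0.
\]
We take $n$ large enough that $X$ is defined by forbidden words of length less than $n$.

\subsection{Windows and cells}

Let $F_m=[0,m)^d\subset\Z^d$, and let $B_m(X)$ be the set of patterns on $F_m$ that occur in $X$. Patterns are identified up to translation. A \emph{window} is a pattern on a translate of $F_n$, and $W_n(u)$ is the set of windows occurring in a pattern or point $u$. A set of windows is allowed if it avoids $\mathcal F_n$, and $u$ is allowed if $W_n(u)$ is.

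Let $\Delta=[-\lfloor n/2\rfloor,n-\lfloor n/2\rfloor)^d$. The window of $u$ \emph{centered at} $p$ is $u|_{p+\Delta}$. When $k=Jr$ with $r\le n/2$, we divide $F_k$ into $J^d$ cubes of side $r$, called \emph{cells}. The following observation replaces the repeat covers of \cite{MP,M18}:
\begin{equation}\label{Eqn:Cell}
\text{a window whose center lies in a cell contains that cell.}
\end{equation}
The $(J-2)^d$ cells not touching the boundary of $F_k$ are called \emph{interior}. If $r=\lfloor n/2\rfloor$, every window centered in an interior cell lies inside $F_k$.

\subsection{Pressure}

For $u\in B_m(X)$, let $S_mf(u)$ be the supremum of $\sum_{p\in F_m}f(\sigma^px)$ over $x\in X$ with $x|_{F_m}=u$. The supremum and the infimum differ by $o(m^d)$, uniformly in $u$. We use the following standard facts \cite{LM,Rue}:
\begin{gather}
P_X(f)=\lim_m m^{-d}\log\sum_{u\in B_m(X)}e^{S_mf(u)},\qquad \beta(f)=\lim_m m^{-d}\max_uS_mf(u),\label{Eqn:Limits}\\
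P_{Y_n}(f)\le k^{-d}\log\sum_{u\in B_k(X)\text{ allowed}}e^{S_kf(u)}\qquad(k\ge n).\label{Eqn:Sub}
\end{gather}
Entropy is affine and upper semicontinuous, and pressure is the maximum of $h(\nu)+\int f\,d\nu$ over invariant measures.

\begin{lemma}\label{Lemma:Dual}
We have $\Phi(f)=\inf_{0<t\le1}(P_X(tf)-a)/t$.
\end{lemma}
\begin{proof}
If $h(\nu)\ge a$ and $0<t\le1$, then
\[
t\Bigl(h(\nu)-a+\int f\,d\nu\Bigr)\le h(\nu)-a+t\int f\,d\nu\le P_X(tf)-a.
\]
Conversely, let $\lambda>\Phi(f)$ and put $G(t,\nu)=h(\nu)-a+t(\int f\,d\nu-\lambda)$. For each $\nu$, either $G(0,\nu)<0$ or $G(1,\nu)<0$. The minimax theorem and upper semicontinuity give $\min_{t\in[0,1]}\max_\nu G=\max_\nu\min_{t\in[0,1]}G<0$. Thus $P_X(tf)-a<t\lambda$ for some $t\in[0,1]$, and by continuity we may take $t>0$.
\end{proof}

\begin{lemma}\label{Lemma:Dictionary}
For $\nu\in\mathcal M(X)$ and $\delta>0$, there are $m$ and a non-empty set $\mathcal D\subset B_m(X)$ with $m^{-d}\log|\mathcal D|\ge h(\nu)-\delta$ and the following property. Every configuration $x$ with $x|_{mz+F_m}\in\mathcal D$ for all $z\in\Z^d$ lies in $X$ and satisfies $\sum_{p\in F_m}f(\sigma^px)\ge m^d(\int f\,d\nu-\delta)$.
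\end{lemma}
\begin{proof}
Fix a large $j$. Summing over $w\in B_j(X)$, we have $-\sum\nu(w)\log\nu(w)\ge j^dh(\nu)$ and $\sum\nu(w)S_jf(w)\ge j^d\int f\,d\nu$. For large $N$, consider the arrays of $N^d$ blocks from $B_j(X)$ in which each $w$ occurs a prescribed number $N^d\nu(w)+O(1)$ of times. On a full shift, Stirling's formula shows that these arrays form a suitable $\mathcal D$.

Now let $X$ be an irreducible $m_0$-step SFT, and fix $v\in B_{m_0}(X)$. Replace each $w$ by a word $\tilde w=vc_wwc'_w$ such that $\tilde wv$ occurs in $X$, where $|c_w|,|c_w'|\le C$ for a constant $C$ independent of $j$. The words $\tilde w$ can be concatenated freely. The arrays become words of a common length $m=N(j+O(1))$, and the replacement is at most $(C+1)^{2N}$-to-one. The resulting losses per symbol tend to zero as $j\to\infty$.
\end{proof}

Taking $x$ periodic in this lemma shows that
\begin{equation}\label{Eqn:Beta}
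\sup_{\Orb}f(\Orb)=\beta(f).
\end{equation}

\subsection{Short orbits}

Call an orbit \emph{short} if it has at most $n/2$ points, and let
\[
M_n(f)=\max\{f(\Orb):\Orb\subset Y_n\text{ is short}\}.
\]
The next lemma is essentially the independence lemma of \cite{MP}.

\begin{lemma}\label{Lemma:Short}
Two points with short orbits that agree on $F_{n-1}$ are equal. Hence the events $\{\Orb\subset Y_n\}$, for short $\Orb$, are independent and have probabilities $\alpha^{|\Orb|}$.
\end{lemma}
\begin{proof}
Both points have a period at most $n/2$ along each axis. By the Fine--Wilf theorem \cite{FW}, sequences with periods $j$ and $j'$ that agree in $j+j'-1$ consecutive places are equal. Apply this along each axis in turn.
\end{proof}

\begin{lemma}\label{Lemma:Critical}
Suppose that $h(X)=a$, and that $d=1$ or $f$ is single-site. Then $\sup_{\Orb\in\Gamma}f(\Orb)\ge\Phi(f)$ almost surely.
\end{lemma}
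\begin{proof}
Here $\Phi(f)=\int f\,d\mu_0$, where $\mu_0$ is the unique measure of maximal entropy. The single-site case reduces to $d=1$ by using orbits that are constant in the directions $e_2,\dots,e_d$.

Let $d=1$ and $\epsilon>0$. Equilibrium states of $-sf$ converge to $\mu_0$ as $s\downarrow0$, so $P_X(-sf)+s(\Phi(f)-\epsilon)<a$ for some $s>0$. The number of points of period $j$ with average at most $\Phi(f)-\epsilon$ is bounded by $e^{sj(\Phi(f)-\epsilon)}\sum_ue^{S_j(-sf)(u)}$, which is exponentially smaller than $e^{aj}$. On the other hand, there is $c>0$ such that $X$ has at least $ce^{aj}/j$ orbits of size $j$, for all large multiples $j$ of its period. Thus $\sum_{f(\Orb)>\Phi(f)-\epsilon}\alpha^{|\Orb|}=\infty$, and the second Borel--Cantelli lemma applies.
\end{proof}

\section{Pressure of random SFTs}\label{Sect:Main}

We first state the three estimates on which the theorems rest. In each of them $\epsilon>0$ is arbitrary, $\rho>0$ is a constant independent of $n$, and $n$ is large.

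\begin{proposition}\label{Prop:Lower}
If $h(X)>a$, then $\PP(P_{Y_n}(f)\le\Phi(f)-\epsilon)\le\exp(-e^{\rho n^d})$.
\end{proposition}

\begin{proposition}\label{Prop:Upper}
Let $\Psi=\max\{P_X(f)-a,\beta(f)\}$. Then
\[
\PP(P_{Y_n}(f)\ge\Psi+\epsilon)\le\exp(-e^{\rho n^d}).
\]
\end{proposition}

\begin{proposition}\label{Prop:Orbits}
Let $\lambda>\Phi(f)$ be real. The probability that $M_n(f)\le\lambda$ and $P_{Y_n}(f)>\lambda+\epsilon$ is at most $e^{-\rho n}$ if $d=1$, and at most $n^{-2}$ if $X$ is a full shift and $f$ is single-site.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thm:Rate}]
Suppose that $\alpha\ge\gamma_0$, that is, $P_X(f)-a\ge\beta(f)$. An equilibrium state $\mu$ of $f$ satisfies $h(\mu)\ge P_X(f)-\beta(f)\ge a$. Hence
\begin{equation}\label{Eqn:Above}
\Phi(f)=P_X(f)-a\ge\beta(f).
\end{equation}
If $\alpha>\gamma_0$, then $h(X)\ge h(\mu)>a$, and (1) follows from Propositions \ref{Prop:Lower} and \ref{Prop:Upper}.

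If $\alpha<\gamma_0$, then (\ref{Eqn:Beta}) gives an orbit with $f(\Orb)>P_X(f)-a$. For large $n$ it lies in $Y_n$ with probability $\alpha^{|\Orb|}$, and then $P_{Y_n}(f)\ge f(\Orb)$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:Law} and \ref{Thm:Zd}(1)]
First sample $\Gamma$. For each large $n$, sample $\mathcal F_n$ from its conditional law given that the short orbits in $Y_n$ are exactly the short orbits in $\Gamma$. By Lemma \ref{Lemma:Short}, $\mathcal F_n$ has the correct marginal law. Under this coupling, $M_n(f)$ increases to $M(f)=\sup_{\Orb\in\Gamma}f(\Orb)$.

Fix $f$. Apply Proposition \ref{Prop:Orbits} and the Borel--Cantelli lemma for all rational $\lambda>\Phi(f)$ and $\epsilon>0$. Since $M_n(f)\le\lambda$ for all $n$ whenever $\lambda>\Pi(f)$, we get $\limsup_nP_{Y_n}(f)\le\Pi(f)$ almost surely.

In the other direction, $P_{Y_n}(f)\ge M_n(f)$ gives $\liminf_nP_{Y_n}(f)\ge M(f)$. Moreover, $\liminf_nP_{Y_n}(f)\ge\Phi(f)$ almost surely. This follows from Proposition \ref{Prop:Lower} if $h(X)>a$ and from Lemma \ref{Lemma:Critical} if $h(X)=a$, while $\Phi(f)=-\infty$ if $h(X)<a$. Each of $P_{Y_n}$ and $\Pi$ is either $1$-Lipschitz in $f$ or identically $-\infty$. Convergence on a countable dense set of potentials therefore gives convergence for all of them.

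Formula (\ref{Eqn:Law}) follows from the definition of $\Gamma$. If $\alpha\ge\gamma_0$, then $\Pi(f)=P_X(f)-a$ by (\ref{Eqn:Above}). Finally, let $d=1$ and $\alpha<\gamma_0$. Then $\Phi(f)\le P_X(f)-a<\beta(f)$, so we may fix $\lambda\in(\Phi(f),\beta(f))$. With $t>0$ such that $P_X(tf)<a+t\lambda$, we have
\[
\sum_{f(\Orb)>\lambda}\alpha^{|\Orb|}\le\sum_{j\ge1}e^{-j(a+t\lambda)}\sum_{u\in B_j(X)}e^{tS_jf(u)}<\infty.
\]
The sum on the left is non-empty by (\ref{Eqn:Beta}). Thus $0<\PP(\Pi(f)\le\lambda)<1$, and $\Pi(f)$ is not constant.
\end{proof}

\section{Moment bounds}\label{Sect:Moments}

\subsection{The lower tail}

As in \cite{M12,MP,M18}, we count allowed periodic patterns and glue those with a common boundary. We use Janson's inequality in place of Chebyshev's.

\begin{lemma}\label{Lemma:Janson}
Let $(W_u)_{u\in\mathcal G}$ be a finite family of sets of windows, each of size at most $N$. For independent uniform $u,v\in\mathcal G$, put $O=|W_u\cap W_v|$ and
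\[
\kappa=\frac{\alpha^{-N}}{|\mathcal G|}+\EE\bigl[\alpha^{-O}\mathbf 1_{O\ge1}\bigr].
\]
With probability at least $1-e^{-1/(8\kappa)}$, the set $W_u$ is allowed for at least $\frac12\alpha^N|\mathcal G|$ indices $u$.
\end{lemma}
\begin{proof}
Enlarge each $W_u$ to size $N$ using new elements belonging to no other set, each allowed independently with probability $\alpha$. Let $Z$ count the allowed enlarged sets, so that $\EE Z=\alpha^N|\mathcal G|$. Janson's inequality \cite[Theorem 2.14]{JLR} states that $\PP(Z\le\EE Z-s)\le e^{-s^2/(2\Sigma)}$ for $0\le s\le\EE Z$. Here $\Sigma$ is the sum, over ordered pairs of intersecting sets (including the diagonal), of the probability that both are allowed. We have $\Sigma\le\kappa(\EE Z)^2$. Take $s=\EE Z/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Lower}]
By mixing a nearly optimal measure with a little of the measure of maximal entropy, we find $\nu$ with $h(\nu)>a$ and $h(\nu)+\int f\,d\nu-a>\Phi(f)-\epsilon/2$. Choose $0<\delta<\min\{\epsilon/8,h(\nu)-a\}$, and take $m$ and $\mathcal D$ from Lemma \ref{Lemma:Dictionary}. Put $\eta=m^{-d}\log|\mathcal D|>a$.

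Let $r$ be the largest multiple of $m$ not exceeding $n/2$, and let $k=Jr$ for a large constant $J$. Let $\mathcal G$ be the set of $k\Z^d$-periodic points obtained by tiling $F_k$ with blocks from $\mathcal D$. Then $|\mathcal G|=e^{\eta k^d}$, and $|W_n(x)|\le k^d$ for $x\in\mathcal G$.

Fix $x\in\mathcal G$ and choose $y\in\mathcal G$ uniformly. Call a cell $Q$ \emph{shared} if $y|_Q$ occurs somewhere in $x$. The cells are shared independently, each with probability at most $k^de^{-\eta r^d}$. By (\ref{Eqn:Cell}), a window of $y$ that occurs in $x$ has its center (modulo $k$) in a shared cell. So if $s$ cells are shared, then $|W_n(x)\cap W_n(y)|\le sr^d$. In Lemma \ref{Lemma:Janson}, with $N=k^d$, we therefore have
\[
\kappa\le e^{-(\eta-a)k^d}+\bigl(1+k^de^{-(\eta-a)r^d}\bigr)^{J^d}-1,
\]
which is exponentially small in $n^d$. Outside an event of probability $\exp(-e^{\rho n^d})$, at least $\frac12e^{(\eta-a)k^d}$ points of $\mathcal G$ lie in $Y_n$.

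Among these points there is a set $\mathcal H$ whose members agree on $F_k\setminus[n,k)^d$, with
\[
|\mathcal H|\ge\tfrac12e^{(\eta-a)k^d}|\A|^{-dnk^{d-1}}.
\]
Fill each cube $kz+F_k$ with the restriction of an arbitrary member of $\mathcal H$. A window meets at most one of the sets $kz+[n,k)^d$, so it is a window of a member of $\mathcal H$. All these configurations therefore lie in $Y_n$. Since $n/k\le3/J$,
\[
P_{Y_n}(f)\ge\frac{\log|\mathcal H|}{k^d}+\int f\,d\nu-\delta\ge\Phi(f)-\frac{3\epsilon}4-\frac{3d\log|\A|}{J}-o(1).
\]
This exceeds $\Phi(f)-\epsilon$ if $J$ is large.
\end{proof}

\subsection{The upper tail}

We use high moments, in the manner of \cite{JOR}.

\begin{proof}[Proof of Proposition \ref{Prop:Upper}]
Let $r=\lfloor n/2\rfloor$ and $k=Jr$, and fix $\delta>0$ and $J$ with $3\delta+2da/J<\epsilon/2$. For a set $E$ of windows, put
\[
\phi_E=\sum_{u\in B_k(X)}e^{S_kf(u)}\alpha^{|W_n(u)\setminus E|}.
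\]
We claim that for large $n$,
\begin{equation}\label{Eqn:PhiE}
\phi_E\le e^{k^d(\Psi+\epsilon/2)}\qquad\text{whenever }|E|\le e^{\delta r^d}.
\end{equation}

Given $u$, call an interior cell \emph{old} if some window centered in it belongs to $E$ or also occurs in $u$ with a lexicographically smaller center. Call the other interior cells \emph{new}. If there are $s$ new cells, then $|W_n(u)\setminus E|\ge sr^d$.

Let $Q$ be old. By (\ref{Eqn:Cell}), either $u|_Q$ is a subpattern of an element of $E$, or there is a lexicographically positive $v$ with $Q-v\subset F_k$ and $u_p=u_{p-v}$ for all $p\in Q$. Record the subpattern or the vector; there are at most $n^d|E|+k^d$ possible records. By lexicographic induction, $u$ is determined by these records and by its restrictions to the cells that are not old.

Now use $S_kf(u)\le\sum_QS_rf(u|_Q)$ and (\ref{Eqn:Limits}). Summing over both types, each interior cell contributes to $\phi_E$ a factor of at most
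\[
(n^d|E|+k^d)e^{r^d(\beta(f)+\delta)}+e^{r^d(P_X(f)-a+\delta)}\le e^{r^d(\Psi+3\delta)}.
\]
Each other cell contributes at most $e^{r^d(\Psi+a+\delta)}$, and such cells form a fraction at most $2d/J$ of the total. This proves (\ref{Eqn:PhiE}).

Let $\phi$ be the sum in (\ref{Eqn:Sub}), and let $q=\lfloor e^{\delta r^d}/k^d\rfloor$. Then
\[
\EE\phi^q=\sum_{u_1,\dots,u_q}\prod_{i=1}^qe^{S_kf(u_i)}\alpha^{|W_n(u_i)\setminus\bigcup_{j<i}W_n(u_j)|}\le e^{qk^d(\Psi+\epsilon/2)},
\]
where we sum over $u_q,\dots,u_1$ in turn and apply (\ref{Eqn:PhiE}). Markov's inequality gives $\PP(\phi\ge e^{k^d(\Psi+\epsilon)})\le e^{-qk^d\epsilon/2}$, and (\ref{Eqn:Sub}) finishes the proof.
\end{proof}

\section{Bounds on pressure in terms of short orbits}\label{Sect:Orbits}

In this section we prove Proposition \ref{Prop:Orbits}.

\subsection{Dimension one}

We show that a determinant has no zero on $[0,1]$. This way of bounding the spectral radius of a random matrix appears in \cite{BCG,Cos}.

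The quantities $\Phi$, $M_n$ and $P_{Y_n}$ change by at most $\|f-g\|_\infty$ when $f$ is replaced by $g$, and they are unchanged when $f$ is composed with the shift. After adjusting $\lambda$ and $\epsilon$, we may thus assume that $f$ depends only on $x_0,\dots,x_{m-1}$ for a fixed $m$. By Lemma \ref{Lemma:Dual}, fix $t\in(0,1]$ with $P_X(tf)<a+t\lambda$.

Consider the graph with vertex set $B_{n-1}(X)$ in which each allowed word $e\in B_n(X)$ is an edge from its prefix to its suffix, of weight $\exp(f(e)-\lambda-\epsilon)$. Its weighted adjacency matrix $A$ has spectral radius $\exp(P_{Y_n}(f)-\lambda-\epsilon)$. A simple cycle $c$ corresponds to an orbit of size $|c|$ and has weight $w(c)=e^{|c|(f(c)-\lambda-\epsilon)}$. Call $c$ short if $|c|\le n/2$ and long otherwise.

Let $Z=\sum_{c\text{ long}}w(c)e^{\epsilon|c|/2}$. A given simple cycle of length $j$ is present with probability $\alpha^j$. Since $t\le1$, for large $n$ we have
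\[
\EE Z^t\le\sum_{j>n/2}e^{-j(a+t\lambda+t\epsilon/2)}\sum_{u\in B_j(X)}e^{tS_jf(u)}\le\sum_{j>n/2}e^{-jt\epsilon/2}.
\]
Hence $\PP(Z\ge1/2)\le e^{-\rho n}$. It remains to show that $Z<1/2$ and $M_n(f)\le\lambda$ force the spectral radius of $A$ to be less than $1$.

The short cycles are vertex-disjoint by Lemma \ref{Lemma:Short}, and they satisfy $w(c)\le e^{-\epsilon|c|}$. Choose $j_0$ with $(1-e^{-\epsilon j_0})^{-1}\le e^{\epsilon/4}$. The number of cycles of length less than $j_0$ is bounded independently of $n$, and a long cycle $c$ meets at most $|c|$ short cycles. So for every long $c$,
\begin{equation}\label{Eqn:Meet}
\prod_{c'\text{ short, meeting }c}(1-w(c'))^{-1}\le Ce^{\epsilon|c|/4}\le e^{\epsilon|c|/2},
\end{equation}
where $C$ is a constant and $n$ is large.

For $z\in[0,1]$, put $w_z(c)=w(c)z^{|c|}$. The determinant $\det(I-zA)$ is the sum of $\prod_{c\in\mathcal S}(-w_z(c))$ over all families $\mathcal S$ of vertex-disjoint simple cycles. Summing first over the short cycles gives
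\[
\frac{\det(I-zA)}{\prod_{c'\text{ short}}(1-w_z(c'))}=\sum_{\mathcal S}\ \prod_{c\in\mathcal S}(-w_z(c))\prod_{c'\text{ short, meeting }\mathcal S}(1-w_z(c'))^{-1},
\]
where $\mathcal S$ now ranges over families of disjoint long cycles. The empty family contributes $1$. By (\ref{Eqn:Meet}), the others contribute at most $e^Z-1<1$ in absolute value. Thus $\det(I-zA)\ne0$ on $[0,1]$. The spectral radius of the non-negative matrix $A$ is an eigenvalue, so it is less than $1$. \qed

\subsection{Single-site potentials}

Let $X=\A^{\Z^d}$, and regard $f$ as a function on $\A$. Fix $t\in(0,1]$ with $P_X(tf)<a+t\lambda$, and put
\[
\ell(s)=a+t(\lambda-f(s))\qquad(s\in\A).
\]
Then $\sum_se^{-\ell(s)}\le1$, and in particular $\ell\ge0$. For a pattern $u$, let $\ell(u)$ be the sum of $\ell$ over its symbols. If $M_n(f)\le\lambda$, the average of $\ell$ over any short orbit in $Y_n$ is at least $a$.

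We will show that $\sum e^{-\ell(u)}$, over allowed $u\in\A^{F_k}$, is at most about $\alpha^{k^d}$. Cycle decompositions are no longer available. Instead, we identify sites that are copies of each other and sort the resulting classes by size.

Fix a small $\delta>0$ and a large $J$. Let $r=\lfloor n/2\rfloor$ and $k=Jr$, and let $I$ be the union of the interior cells. We view $u\in\A^{F_k}$ as a configuration on the torus $\T=(\Z/k\Z)^d$, and write $c(p)$ for its window centered at $p$. If $u$ is allowed as a pattern on $F_k$, then $c(p)$ is allowed for all $p\in I$.

Let $R=\lfloor n/\log^2n\rfloor$ and $\widehat\Delta=\Delta+F_R$. A \emph{link} for $u$ is a pair $(p,p')\in\T^2$ with $u|_{p+\widehat\Delta}=u|_{p'+\widehat\Delta}$. A set $\mathcal L$ of pairs generates two equivalence relations on $\T$, by
\[
p+w\approx p'+w\quad(w\in F_R),\qquad p+w\sim p'+w\quad(w\in\widehat\Delta),\qquad (p,p')\in\mathcal L.
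\]
Note that
\begin{equation}\label{Eqn:Sim}
q\approx q'\quad\Longrightarrow\quad q+s\sim q'+s\ \text{ for all }s\in\Delta.
\end{equation}
If $\mathcal L$ consists of links, then $c(\cdot)$ is constant on $\approx$-classes and $u$ is constant on $\sim$-classes.

\begin{lemma}\label{Lemma:Links}
For large $n$, every $u$ has a set $\mathcal L$ of at most $(\log n)^{2d+2}$ links with the following property. One can choose, for each window $c$ of $u$ on $\T$, one $\approx$-class on which $c(\cdot)=c$, so that the chosen classes cover at least $(1-\delta)k^d$ points.
\end{lemma}
\begin{proof}
Let $q$ be uniform in $\T$. Given $q$, let $q'$ be uniform among the points with $c(q')=c(q)$. The largest classes for the various windows cover at least a fraction $\PP(q\approx q')$ of $\T$. It therefore suffices to achieve $\PP(q\not\approx q')<\delta$.

Let $H(B)$ be the entropy of the stationary field $(u_{q+s})_{s\in\Z^d}$ on a box $B$. The ratio $H(B)/|B|$ is non-increasing in each side length, and $H(\Delta)\le d\log k$. Hence
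\[
H(\widehat\Delta)-H(\Delta)\le\bigl((1+R/n)^d-1\bigr)d\log k=o(1).
\]
Two independent samples from a distribution differ with probability at most its entropy. We apply this conditionally on $c(q)$ to the pattern on the box $q-w+\widehat\Delta$, which contains $q+\Delta$ when $w\in F_R$. It follows that $(q-w,q'-w)$ is a link with probability at least $1-\delta/2$, for every $w\in F_R$.

Start with $\mathcal L=\varnothing$, and suppose that at some stage $\PP(q\not\approx q')\ge\delta$. Let $p$ be uniform in $\T$, and let $p'$ be uniform among the points linked to $p$. Each such $p'$ satisfies $c(p'+w)=c(p+w)$. So for every link $(p_0,p_0')$,
\[
\PP\bigl((p,p')=(p_0,p_0')\bigr)\ge\PP\bigl((q-w,q'-w)=(p_0,p_0')\bigr).
\]
Consequently $\PP(p+w\not\approx p'+w)\ge\delta/2$ for each $w\in F_R$. Averaging over $w$, we find a link $(p_0,p_0')$ with $p_0+w\not\approx p_0'+w$ for at least $\delta R^d/2$ values of $w$. Add it to $\mathcal L$.

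For each such $w$, the class of one of these two points at least doubles in size, and each point belongs to at most two of the pairs. The sum over $\T$ of $\log_2(\text{class size})$ thus grows by at least $\delta R^d/4$. This sum never exceeds $k^d\log_2k^d$, so the process stops after $O((\log n)^{2d+1})$ steps.
\end{proof}

\begin{lemma}\label{Lemma:Frequent}
Let $\tau$ lie between $\log n$ and a fixed power of $\log n$, and let $b=\lfloor\tau^{2^d}\rfloor$. For large $n$, if $u$ is allowed and $c(p)=c$ for at least $k^d/\tau$ points $p\in I$, then $c$ is a window of a point of $Y_n$ that has a period at most $b$ along each axis.
\end{lemma}
\begin{proof}
We can pack $I$ with disjoint cubes of side $b$, omitting $o(k^d/\tau)$ points. One of these cubes contains at least $b^d/(2\tau)$ points with $c(p)=c$. The box theorem of Erd\H os \cite{Erd} states that a subset of $F_b$ with more than $C_db^{d-2^{1-d}}$ points contains all $2^d$ corners of a non-degenerate box with sides parallel to the axes. So $c(\cdot)=c$ at all corners of some box $B=p+\prod_i[0,q_i]\subset I$, where $1\le q_i<b$.

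The pattern $c$ then has period $q_ie_i$ for each $i$. Extend $u|_{p+\Delta}$ to a point $x$ with these periods. The points $x$ and $u$ agree on the windows centered at the corners of $B$, and these windows cover $B+\Delta$. Every window of $x$ occurs with center in $B$, so it is allowed.
\end{proof}

We now complete the proof. Put $D=d2^d+2d+5$ and $\tau_i=(\log n)^{D^i}$, so that $\tau_{i+1}=\tau_i^D$. For $0\le i<\lceil1/\delta\rceil$, a \emph{scheme of level $i$} is a triple $\pi=(\mathcal L,U,v)$ such that:
\begin{itemize}
\item $\mathcal L$ is a set of at most $(\log n)^{2d+2}$ pairs in $\T^2$;
\item $U$ is a union of cells;
\item $v\in\A^U$ takes equal values at $\sim$-equivalent sites, and on each cell it has a period at most $\tau_i^{2^d}$ along each axis.
\end{itemize}
The number of such schemes is $\exp\bigl(O((\log n)^{2d+3}+\tau_i^{d2^d})\bigr)\le k^{-d}\exp(\tau_i^{D-1})$.

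Given $\pi$ and $j\ge1$, let $C_j$ be the set of $\sim$-classes that are disjoint from $U$ and have at least $j$ sites. For $y\in\A^{C_j}$, let $\ell(y)=\sum_{K\in C_j}\ell(y_K)$. Together, $v$ and $y$ assign symbols to all classes that meet $U$ or belong to $C_j$. Let $V(\pi,j,y)$ be the set of windows centered in $I$ whose sites all receive a symbol. Define
\[
Z_i=\sum_{\pi\text{ of level }i}\ \sum_{j=1}^{k^d}\ \sum_{y\in\A^{C_j}}e^{-\ell(y)+a|V(\pi,j,y)|}\,\mathbf 1\{V(\pi,j,y)\text{ is allowed}\}.
\]
Since $\sum_ye^{-\ell(y)}\le1$, we have $\EE Z_i\le\exp(\tau_i^{D-1})$. By Markov's inequality, with probability at least $1-n^{-2}$,
\begin{equation}\label{Eqn:Zi}
Z_i\le\exp(2\tau_i^{D-1})\qquad\text{for all }i.
\end{equation}

Assume (\ref{Eqn:Zi}) and $M_n(f)\le\lambda$, and let $u$ be allowed. Put $m(c)=|\{p\in I:c(p)=c\}|$. For some $i<\lceil1/\delta\rceil$, the windows with $k^d/\tau_{i+1}\le m(c)<k^d/\tau_i$ account for at most $\delta k^d$ centers in $I$. Call $c$ \emph{frequent} if $m(c)\ge k^d/\tau_i$, and \emph{rare} if $m(c)<k^d/\tau_{i+1}$. Let $U$ be the union of the interior cells that contain the center of a frequent window, and take $\mathcal L$ from Lemma \ref{Lemma:Links}.

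By (\ref{Eqn:Cell}) and Lemma \ref{Lemma:Frequent}, $u$ agrees on each cell of $U$ with a point of a short orbit in $Y_n$ whose periods are $o(r)$. Thus $\pi=(\mathcal L,U,u|_U)$ is a scheme of level $i$, and
\[
\ell(u|_U)\ge(a-o(1))|U|,\qquad |U|\ge\sum_{c\text{ frequent}}m(c).
\]

Let $y_j\in\A^{C_j}$ be the assignment induced by $u$, let $V_j=V(\pi,j,y_j)$, and let $T=\lceil k^d/\tau_{i+1}\rceil$. Let $\tilde m(c)\le m(c)$ be the number of points of $I$ in the class chosen for $c$ in Lemma \ref{Lemma:Links}. Then $\sum_c(m(c)-\tilde m(c))\le\delta k^d$. If $\tilde m(c)\ge j$, then by (\ref{Eqn:Sim}) there is an occurrence of $c$, centered in $I$, all of whose sites lie in $\sim$-classes of size at least $j$. Hence $c\in V_j$. It follows that
\[
|U|+\sum_{j=1}^T|V_j|\ge\sum_{c\text{ frequent}}m(c)+\sum_{c\text{ rare}}\tilde m(c)\ge(1-2d/J-2\delta)k^d.
\]

Each $V_j$ is allowed, so (\ref{Eqn:Zi}) gives $\ell(y_j)\ge a|V_j|-2\tau_i^{D-1}$. Note that $T\tau_i^{D-1}=o(k^d)$. A class disjoint from $U$ lies in $C_j$ for only as many values of $j$ as it has sites. Since $\ell\ge0$,
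\[
\ell(u)\ge\ell(u|_U)+\sum_{j=1}^T\ell(y_j)\ge\ell(y_1)-a|V_1|+a(1-2d/J-2\delta)k^d-o(k^d).
\]
The data $(i,\pi,y_1)$ determine $u$. Therefore
\[
\sum_{u\text{ allowed}}e^{-\ell(u)}\le\Bigl(\sum_iZ_i\Bigr)e^{-a(1-2d/J-2\delta)k^d+o(k^d)},
\]
and $\sum_iZ_i\le e^{o(k^d)}$.

Finally, $tS_kf(u)=k^d(a+t\lambda)-\ell(u)$. The variational principle and (\ref{Eqn:Sub}) give
\[
tP_{Y_n}(f)\le P_{Y_n}(tf)\le t\lambda+a(2d/J+2\delta)+o(1).
\]
The right side is less than $t(\lambda+\epsilon)$ for suitable $J$ and $\delta$. \qed

\section{Failure of the limit law in higher dimensions}\label{Sect:Example}

We prove Theorem \ref{Thm:Zd}(2). The example uses a long strip of constant rows inside an orbit of horizontal period two. Each position of a window within the strip requires one allowed pattern rather than two. The probability $\alpha^{|\Orb|}$ in the definition of $\Gamma$ misses this saving.

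Let $b=\log2$ and $\A=\mathcal B\sqcup\mathcal C\sqcup\{0\}$, where $|\mathcal B|=2$ and $|\mathcal C|=2^{10}$. Put
\[
\omega(s)=-s\log s-(1-s)\log(1-s)+s\log|\A|.
\]
For $s\le1/2$, there are at most $e^{j\omega(s)}$ ways to choose at most $sj$ out of $j$ sites and assign symbols to them. Choose, in order,
\begin{itemize}
\item $\theta\in(0,1/2)$ with $\omega(\theta)<b/2$;
\item an integer $L$ with $1/(L+1)<\theta$;
\item $a=b+b/(2L)$, which defines $\alpha=e^{-a}$;
\item $K\ge2$ with $\omega(1/K)<a-b$.
\end{itemize}
Define
\[
g(x)=\begin{cases}1,&x_0=x_{e_1}\in\mathcal B,\\-K,&x_0=x_{e_1}\notin\mathcal B,\\0,&x_0\ne x_{e_1}.\end{cases}
\]

\begin{lemma}\label{Lemma:ExUpper}
For each $T>0$, we have $\PP\bigl(\Pi(Tg)\le T(1-\theta)+\log|\A|\bigr)>0$.
\end{lemma}
\begin{proof}
If $\int g\,d\nu>1-\theta$, then $\nu(x_0\ne x_{e_1})<\theta$. Fano's inequality then gives $h(\nu)\le H_\nu(x_0\mid x_{e_1})\le\omega(\theta)<a$. Hence $\Phi(Tg)\le T(1-\theta)+\log|\A|$.

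It remains to show that $\sum_{g(\Orb)>1-\theta}\alpha^{|\Orb|}<\infty$. Fix a subgroup $\Lambda\subset\Z^d$ of index $j$. We count the configurations on $\Z^d/\Lambda$ on which the average of $g$ exceeds $1-\theta$.

If $e_1\in\Lambda$, fewer than $j/K$ of the symbols lie outside $\mathcal B$. The count is then at most $e^{j(b+\omega(1/K))}$.

If $e_1\notin\Lambda$, translation by $e_1$ has at most $j/2$ cycles, and $g\ne1$ at fewer than $\theta j$ sites. A configuration is determined by these sites, their symbols, and one symbol of $\mathcal B$ for each cycle that avoids them. The count is then at most $e^{j(b/2+\omega(\theta))}$.

Both exponential rates are less than $a$, and the number of subgroups of index $j$ grows polynomially in $j$. So the sum converges.
\end{proof}

\begin{lemma}\label{Lemma:ExLower}
With probability tending to one, $Y_n$ contains a finite orbit $\Orb$ with $g(\Orb)=L/(L+1)$.
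\end{lemma}
\begin{proof}
Let $k=(L+1)n$ and $\mathcal G=\mathcal B^{Ln}\times\mathcal C^n$. Regard $u\in\mathcal G$ as a sequence indexed by $\Z/k\Z$, whose indices we call rows. Define $x^u_p=u_{p_2}$ if $u_{p_2}\in\mathcal B$ or $p_1$ is even, and $x^u_p=0$ otherwise. The average of $g$ over the orbit of $x^u$ is $L/(L+1)$.

There are $Ln-n+1$ intervals of $n$ rows within the $\mathcal B$-block, each giving one window. The other $2n-1$ intervals each give two. We may thus apply Lemma \ref{Lemma:Janson} to the sets $W_n(x^u)$ with $N=(L+3)n$, and it suffices to show that $\kappa\to0$. Since $a\le3b/2$, we have $\alpha^{-N}/|\mathcal G|\le e^{-5bn}$.

Fix $u$, and choose $v\in\mathcal G$ uniformly. Let $E\subset\Z/k\Z$ be the union of the intervals of length $n$ on which $v$ reads a word occurring in $u$. Every window common to $x^u$ and $x^v$ lies on such an interval in $x^v$. A minimal subcover of $E$ covers no row three times, so it has at most $2(L+1)$ intervals. Hence there are at most $(k^2+1)^{2(L+1)}$ possibilities for $(E,v|_E)$.

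Suppose that $E$ is non-empty and contains $i$ rows of the $\mathcal B$-block and $j$ rows of the $\mathcal C$-block, so that $i+j\ge n$. Each such possibility has probability at most $e^{-bi-10bj}$. At most $\max\{i-n+1,0\}$ common windows lie within the $\mathcal B$-block. An interval of length $n$ that meets the $\mathcal C$-block has an endpoint in it, so there are at most $4j$ other common windows. The contribution of this possibility to $\kappa$ is therefore at most
\[
\exp\bigl(a\max\{i-n+1,0\}-bi-(10b-4a)j\bigr).
\]
If $i<n$, this is at most $e^{-bn}$. If $i\ge n$, it is at most $e^{(a-b)Ln-a(n-1)}\le e^{b-bn/2}$. Thus $\kappa\to0$.
\end{proof}

Now let $f=Tg$, with $T$ so large that $TL/(L+1)>T(1-\theta)+\log|\A|$. By Lemma \ref{Lemma:ExLower}, $P_{Y_n}(f)\ge TL/(L+1)$ with probability tending to one. By Lemma \ref{Lemma:ExUpper}, $\Pi(f)<TL/(L+1)$ with positive probability. So $P_{Y_n}(f)$ does not converge in distribution to $\Pi(f)$. \qed

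\section{From pressure to escape rate}\label{Sect:Escape}

\begin{proof}[Proof of Corollary \ref{Cor:Escape}]
Let $H$ be a finite union of cylinder sets, and let $Y$ be the set of points whose orbits avoid $H$. Under the hypotheses of the corollary, \cite[Proposition 7.1]{M18} states that
\[
-\varrho(\mu:H)=P_X(f)-P_Y(f).
\]
If $Y$ is empty, both sides are $+\infty$, since by compactness every orbit enters $H$ within a bounded time. For $H=H_n$ we have $Y=Y_n$. The assertions now follow from Theorems \ref{Thm:Law} and \ref{Thm:Rate}.
\end{proof}

\end{document}
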